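\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{cl}{Claim}
\newcommand{\M}{{\sf M}}
\newcommand{\X}{{\sf X}}
\newcommand{\Y}{{\sf Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}_+}

\title{Matroid-reachability-based packing of mixed\\ hyperarborescences with bounds on the roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"orsch, Peyrille and Szigeti characterized the digraphs that have a matroid-reachability-based packing of arborescences whose number lies between two given bounds. We extend their theorem to mixed hypergraphs, with additional lower and upper bounds on the number of roots at each vertex. We also solve the augmentation version and give a polynomial algorithm. The characterization uses up to $|V|$ layers of bisets. Linearly many layers are needed in general, but one suffices for the decomposition problem. Finally, the problem becomes intractable if we add costs, a second matroid on the roots, or new arcs that change reachability.
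\end{abstract}

\section{Introduction}

The theorem of Edmonds \cite{Ed} on arc-disjoint spanning arborescences has been generalized along several lines. The first changes which vertices the arborescences must contain. Kamiyama, Katoh and Takizawa \cite{KKT} ask each arborescence to contain everything that its root can reach. Durand de Gevigney, Nguyen and Szigeti \cite{DNS}, following work of Katoh and Tanigawa \cite{KT} on rigidity, put a matroid on the roots and ask that the roots of the arborescences through each vertex form a basis. Kir\'aly \cite{Ki} merged the two requirements into matroid-reachability-based packings. The second line replaces the digraph by a more general object. Kir\'aly's theorem was carried over to directed hypergraphs by Fortier et al.\ \cite{FKLST}, to mixed graphs by Gao and Yang \cite{GY}, and to mixed hypergraphs by H\"orsch and Szigeti \cite{HS}.

In the third line the roots have to be chosen. A packing is $(f,g)$-bounded if each vertex $v$ is the root of between $f(v)$ and $g(v)$ arborescences, and $(\ell,\ell')$-limited if it has between $\ell$ and $\ell'$ arborescences in all. Szigeti \cite{Sz} handled both constraints in mixed hypergraphs for regular packings, which correspond to uniform matroids. Hoppenot and Szigeti \cite{HoS1} added augmentation, where a limited number of new arcs is available, and a matroid in which the whole root set must be independent; see also Gao \cite{Gao}. For matroid-based packings with an arbitrary matroid, Hoppenot and Szigeti \cite{HoS2} settled both constraints and augmentation in undirected hypergraphs. In the directed case, H\"orsch, Peyrille and Szigeti \cite{HPS} characterized matroid-reachability-based $(\ell,\ell')$-limited packings and deduced a decomposition theorem. Their theorem allows neither undirected edges nor bounds at the vertices.

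Our main result, Theorem \ref{main} together with its augmentation version Theorem \ref{aug}, treats all the features of Table \ref{tab} at once. The solution of the decomposition problem turns out to be simpler than that of the general problem. In a digraph it needs only one inequality per biset, in place of the laminar families of \cite{HPS} (Theorem \ref{dec}).

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|c|c|c}
 & hypergraph & packing & $(f,g)$ & $(\ell,\ell')$ & augmentation\\ \hline
\cite{HS} & mixed & matroid-reachability-based & no & no & no\\
\cite{Sz,HoS1} & mixed & regular & yes & yes & yes\\
\cite{HoS2} & undirected & matroid-based & yes & yes & yes\\
\cite{HPS} & directed & matroid-reachability-based & no & yes & no\\ \hline
Theorem \ref{aug} & mixed & all of the above & yes & yes & yes
\end{tabular}
\caption{Earlier characterizations and the present one.}\label{tab}
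\end{table}

We also examine how far the result can be pushed. The conditions in \cite{Sz,HoS2} are shorter than ours, as they involve a single subpartition at a time. Theorem \ref{sharp} shows that our condition cannot be shortened in this way, even for digraphs. One would also like a minimum cost version, which exists when there are no bounds on the roots \cite{BKK,KST,HS}, and a version with the second matroid of \cite{HoS1}. Theorems \ref{oracle} and \ref{np} show that both are intractable.

The plan of reading the characterization off an integral dual solution comes from \cite{HPS}. We apply it to a different linear system, with one variable for the number of roots at each vertex, and use the uncrossing technique of Edmonds and Giles \cite{EG}. The bisets are uncrossed along their outer sets and walls; a similar uncrossing of pairs is used for partitions in \cite{HoS2}. We note that \cite{HoS2} announces a manuscript in preparation on augmentation for matroid-based $(f,g)$-bounded packings of mixed hyperbranchings. We have not seen it. Judging by its title, it may overlap with the case of Theorem \ref{aug} that has neither reachability nor $(\ell,\ell')$.

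\section{Definitions}

Let $V$ be a finite non-empty set. For $m:V\to\mathbb{R}$ and $Z\subseteq V$ we put $m(Z)=\sum_{v\in Z}m(v)$. Throughout, $S$ is a multiset of elements of $V$, $S_Z$ is the part of $S$ located in $Z$, and $\M=(S,r_\M)$ is a matroid. The set function
\[\rho(Z)=r_\M(S_Z)\]
is monotone and submodular. We write $\rho(v)$ for $\rho(\{v\})$.

\medskip
A \emph{mixed hypergraph} $\cF=(V,E)$ has two kinds of edges. A \emph{hyperedge} $e$ is a set of at least two vertices; for it we put $V_e=H_e=e$. A \emph{dyperedge} $e=(Y,v)$ has a head $v$ and a non-empty set $Y\subseteq V-v$ of tails; for it we put $V_e=Y+v$ and $H_e=\{v\}$. Thus $H_e$ is the set of possible heads of $e$. An edge $e$ \emph{enters} $Z$ if $H_e\cap Z\ne\emptyset$ and $V_e\not\subseteq Z$. A \emph{dypergraph} has only dyperedges, and in it $d^-(Z)$ is the number of edges entering $Z$. \emph{Trimming} $e$ means replacing it by an arc $uv$ with $v\in H_e$ and $u\in V_e-v$.

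A \emph{packing} of mixed hyperarborescences is a collection of arborescences whose arcs are trimmings of pairwise distinct edges. Each arborescence has its own element of $S$, located at its root vertex and called its \emph{root}. Let $R_v$ be the set of roots of the arborescences that contain $v$. The \emph{root vector} $m$ of the packing counts the roots at each vertex. Exactly $|R_v|-m(v)$ arcs of the packing have head $v$. The packing is \emph{$(f,g)$-bounded} if $f\le m\le g$, and \emph{$(\ell,\ell')$-limited} if $\ell\le m(V)\le\ell'$. It is \emph{complete} if it uses all of $S$, and a \emph{decomposition} if it uses all of $E$.

\medskip
The following notion lets us treat matroid-based and matroid-reachability-based packings together. A \emph{reachability system} of $\cF$ is a family $P=(P_v)_{v\in V}$ of subsets of $V$ such that
\[v\in P_v,\qquad P_u\subseteq P_v\ \text{ for } u\in P_v,\qquad V_e\subseteq P_v\ \text{ for } e\in E,\ v\in H_e.\]
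We put $P_Z=\bigcup_{v\in Z}P_v$ and $k(v)=\rho(P_v)$. A packing is \emph{$(\M,P)$-based} if $R_v$ is a basis of $S_{P_v}$ for all $v$. In the \emph{natural} system, $P_v$ is the set $P^\cF_v$ of vertices from which $v$ can be reached along trimmed edges; this gives the \emph{$\M$-reachability-based} packings. In the \emph{trivial} system, $P_v=V$; this gives the \emph{$\M$-based} packings. Every system satisfies $P^\cF_v\subseteq P_v$. A new arc $uv$ is \emph{admissible} if $u\in P_v$. For the natural system these are the arcs that do not change reachability, and for the trivial system all arcs are admissible.

\medskip
An \emph{atom} is a maximal set of vertices with the same $P_v$. Each $H_e$ lies in one atom. A set $Z$ is \emph{closed} if $P_Z=Z$; unions and intersections of closed sets are closed. As in \cite{HPS}, $Z$ is a \emph{petal} if there is an atom $C$ such that $Z\cap C\neq\emptyset$, $Z\subseteq P_C$ and $Z-C$ is closed. Then $P_Z=P_C$, so $C$ is unique. The \emph{core} of $Z$ is $Z\cap C$, and $Z$ is \emph{full} if $Z=P_C$. Every singleton is a petal. Observe that
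\begin{equation}\label{core}
\text{if $v$ is in a petal $Z$ and $P_v\not\subseteq Z$, then $v$ is in the core of $Z$ and $Z$ is not full.}
\end{equation}

Let $\cX$ be the set of \emph{bisets} $\X=(X_O,X_I)$ whose outer set $X_O$ is a petal and whose inner set $X_I$ is a subset of its core. Unlike \cite{HPS}, we allow $X_I=\emptyset$. We write $X_K$ for the core and $X_W=X_O-X_I$ for the \emph{wall}, and we call $\X$ full if $X_O$ is. The \emph{demand} of $\X$ is
\[p(\X)=\rho(P_{X_O})-\rho(X_W).\]
We write $\X\preceq\Y$ if $\X$ and $\Y$ have the same atom, $X_O\subseteq Y_O$ and $X_W\subseteq Y_W$. Bisets whose cores meet are \emph{core-intersecting}. For such a pair, let $\X\wedge\Y$ have outer set $X_O\cap Y_O$ and wall $X_W\cap Y_W$, and let $\X\vee\Y$ have outer set $X_O\cup Y_O$ and wall $X_W\cup Y_W$. Both belong to $\cX$ and have the same atom as $\X$ and $\Y$. A multiset of bisets is \emph{laminar} if any two core-intersecting members are comparable under $\preceq$.

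A \emph{layer} is a set $\cP\subseteq\cX$ whose members have pairwise disjoint cores. We denote by $I(\cP)$ the union of its inner sets, and by $e_E(\cP)$ the number of edges entering at least one of its outer sets.

\section{Total dual integrality}

A rational system $Ax\ge b$ is \emph{totally dual integral} (TDI) if the dual of $\min\{c^Tx:Ax\ge b\}$ has an integral optimal solution for every integral $c$ for which the minimum is finite. We need two classical results; see Chapters 19 and 22 of \cite{Sch}.

\begin{thm}[Edmonds, Giles \cite{EG}]\label{tdi}
A polytope defined by a TDI system with integral right-hand side has integral vertices.
\end{thm}

\begin{thm}[Tutte; Hoffman, Kruskal]\label{tu}
Let the rows of a matrix be indexed by the arcs of an oriented tree, and let each column be the incidence vector of a possibly trivial directed path. Then the matrix is totally unimodular. Every system with a totally unimodular matrix is TDI.
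\end{thm}

\section{Packings in mixed hypergraphs}

We first consider prescribed roots, then bounds on the roots, and then decompositions. In the new results, $P$ is an arbitrary reachability system of the given hypergraph. The longer proofs are in Section \ref{proofs}.

\subsection{Packing with prescribed roots}

The only packing theorem on which our proofs rely is the hypergraphic form of Kir\'aly's theorem \cite{Ki}.

\begin{thm}[Fortier, Kir\'aly, L\'eonard, Szigeti, Talon \cite{FKLST}]\label{known}
A dypergraph $\cD$ on $V$ has a complete $\M$-reachability-based packing if and only if $S_v$ is independent for all $v\in V$ and
\begin{equation}\label{kir}
d^-(Z)\ge r_\M(S_{P^\cD_Z})-r_\M(S_Z)\qquad\text{for every }Z\subseteq V.
\end{equation}
\end{thm}

\subsubsection{A new result on root vectors}

Suppose that only the number of roots at each vertex is prescribed. Then a condition on single bisets suffices.

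\begin{thm}\label{vec}
Let $\cD$ be a dypergraph on $V$ and $m:V\to\ZZ$. There is an $(\M,P)$-based packing in $\cD$ with root vector $m$ if and only if $m(v)\le\rho(v)$ for all $v\in V$ and
\begin{equation}\label{veccond}
d^-(X_O)+m(X_I)\ge p(\X)\qquad\text{for every }\X\in\cX.
\end{equation}
\end{thm}

\subsection{Packing with bounds on the roots}

A family in $\cX$ is \emph{OW laminar} if its inner sets are non-empty and any two distinct core-intersecting members satisfy $X_O\subseteq Y_W$ or $Y_O\subseteq X_W$. In our notation the main theorem of \cite{HPS} reads as follows.

\begin{thm}[H\"orsch, Peyrille, Szigeti \cite{HPS}]\label{hps}
Let $D$ be a digraph on $V$ with its natural system, and let $\ell,\ell'\in\ZZ$. There is an $\M$-reachability-based $(\ell,\ell')$-limited packing in $D$ if and only if $\ell\le\min\{\ell',\sum_{v\in V}\rho(v)\}$, every petal $Z$ satisfies $d^-(Z)\ge\rho(P_Z)-\rho(Z)$, and every OW laminar family $\cL$ satisfies $\sum_{\X\in\cL}(p(\X)-d^-(X_O))\le\ell'$.
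\end{thm}

\subsubsection{New results on bounded and limited packings}

Given $g:V\to\ZZ$, define the \emph{slack} of a layer $\cP$ by
\[\sigma(\cP)=e_E(\cP)+g(I(\cP))-\sum_{\X\in\cP}p(\X).\]
As we shall see, at most $\sigma(\cP)$ of the $g(I(\cP))$ places for roots in $I(\cP)$ can stay empty. Our main theorem says that adding up such estimates reveals every obstruction.

\begin{thm}\label{main}
Let $\cF=(V,E)$ be a mixed hypergraph, $f,g:V\to\ZZ$ and $\ell,\ell'\in\ZZ$. There is an $(\M,P)$-based $(f,g)$-bounded $(\ell,\ell')$-limited packing of mixed hyperarborescences in $\cF$ if and only if
\begin{align}
f(v)&\le\min\{g(v),\rho(v)\} &&\text{for every }v\in V,\label{c1}\\
\ell&\le\min\Big\{\ell',\sum_{v\in V}\min\{g(v),\rho(v)\}\Big\},\label{c2}\\
\sigma(\cP)&\ge0 &&\text{for every layer }\cP,\label{c3}\\
\sum_{j=1}^h\sigma(\cP_j)&\ge g(I)+f(V-I)-\ell' &&\text{for all $h\ge0$ and layers }\cP_1,\dots,\cP_h,\label{c4}
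\end{align}
where $I=I(\cP_1)\cup\dots\cup I(\cP_h)$. It is enough to require \eqref{c4} when $h\le|V|$ and the members of $\cP_1,\dots,\cP_h$ together form a laminar multiset.
\end{thm}

Theorem \ref{main} is the case $\gamma=0$ of the next result. For $\gamma\in\ZZ$, let $\sigma_\gamma(\cP)=\sigma(\cP)+\gamma$ if some member of $\cP$ is not full, and $\sigma_\gamma(\cP)=\sigma(\cP)$ otherwise.

\begin{thm}\label{aug}
In the setting of Theorem \ref{main}, let $\gamma\in\ZZ$. One can add at most $\gamma$ admissible arcs to $\cF$ so that an $(\M,P)$-based $(f,g)$-bounded $(\ell,\ell')$-limited packing exists if and only if \eqref{c1}--\eqref{c4} hold with $\sigma_\gamma$ in place of $\sigma$. Again it is enough to require \eqref{c4} for at most $|V|$ layers whose members form a laminar multiset.
\end{thm}

The bound $|V|$ on the number of layers is best possible up to a factor of about two.

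\begin{thm}\label{sharp}
For every $h\ge1$ there is an instance of Theorem \ref{main}, on a strongly connected digraph with $2h+1$ vertices and with a partition matroid, that has no solution although \eqref{c1}--\eqref{c3} hold and \eqref{c4} holds for all sequences of fewer than $h$ layers.
\end{thm}

Let us check that the conditions of \cite{HPS} can be recovered from ours.

\begin{cl}
Theorem \ref{main} implies the sufficiency in Theorem \ref{hps}.
\end{cl}

\begin{proof}
Assume the conditions of Theorem \ref{hps}. Let $f=0$ and let $g$ be the constant $G=|V|\rho(V)$. Then \eqref{c1} and \eqref{c2} hold. In a digraph, by \eqref{core}, $\sigma(\cP)$ is the sum over $\X\in\cP$ of $d^-(X_O)+G|X_I|-p(\X)$. Each term is non-negative, by the condition on petals if $X_I=\emptyset$ and by $G\ge\rho(V)$ otherwise. This gives \eqref{c3}.

For \eqref{c4}, let $\cL$ be the laminar multiset of the members of the layers. Discard, one at a time, members whose inner set is covered by the remaining inner sets. This preserves $I$ and does not increase the left-hand side. At most $|V|$ members remain, all with non-empty inner sets, and we must show that
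\[\sum_{\X\in\cL}\big(p(\X)-d^-(X_O)\big)\le\ell'+G\Big(\sum_{\X\in\cL}|X_I|-|I|\Big).\]
The left-hand side is at most $G$, so we may assume that the inner sets are disjoint. Then for distinct members $\X\preceq\Y$ we have $X_W\subseteq Y_W$ and $X_I\subseteq Y_O-Y_I=Y_W$. So $\cL$ is OW laminar and the inequality holds by assumption.
\end{proof}

\subsection{Decomposition}

An $(\M,P)$-based packing with $\ell$ arborescences uses $k(V)-\ell$ edges. Hence Theorem \ref{main} with $\ell=\ell'=k(V)-|E|$ characterizes $(f,g)$-bounded decompositions. For digraphs without $f$ and $g$, this is how the decomposition theorem of \cite{HPS} is obtained from Theorem \ref{hps}.

\subsubsection{A new result on decompositions}

Without $f$ and $g$, one layer is enough. Let $b(U)$ be the number of edges $e$ with $H_e\cap U\neq\emptyset$. Let $i(\X)$ be the number of edges $e$ with $H_e\subseteq X_K$ and $V_e\subseteq X_O$. For a layer $\cP$, put $W(\cP)=\bigcup_{\X\in\cP}(X_K-X_I)$.

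\begin{thm}\label{dec}
(a) A dypergraph has an $(\M,P)$-based decomposition if and only if the function $m(v)=k(v)-d^-(v)$ is non-negative and satisfies \eqref{veccond}.

(b) A mixed hypergraph $\cF=(V,E)$ has an $(\M,P)$-based decomposition if and only if
\begin{align}
b(U)+k(V-U)&\ge|E| &&\text{for every }U\subseteq V,\label{d1}\\
b(W(\cP))&\ge\sum_{\X\in\cP}\big(p(\X)+i(\X)-k(X_I)\big) &&\text{for every layer }\cP.\label{d2}
\end{align}
\end{thm}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{vec}}

For the \textbf{necessity}, note that the roots located at $v$ lie in the independent set $R_v$, so $m(v)\le\rho(v)$. Let $\X\in\cX$ and $v\in X_K$. The set $R_v$ has $\rho(P_{X_O})$ elements. At most $\rho(X_W)$ of them are located in $X_W$ and at most $m(X_I)$ in $X_I$. At most $d^-(X_O)$ are located outside $X_O$, because their arborescences enter $X_O$ along distinct edges. This gives \eqref{veccond}.

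For the \textbf{sufficiency}, we first pass from petals to arbitrary sets. For fixed roots, the equivalence of the two kinds of condition was shown in \cite{Sz}.

\begin{cl}\label{all}
$d^-(Z)+m(Z-Y)\ge\rho(P_Z)-\rho(Y)$ for all $Y\subseteq Z\subseteq V$.
\end{cl}

\begin{proof}
Let $C_1,\dots,C_t$ be the atoms meeting $Z$, ordered so that $C_i\subseteq P_{C_j}$ implies $i\le j$. Put $N_0=\emptyset$ and $N_j=P_{C_1}\cup\dots\cup P_{C_j}$. The set $N_{j-1}$ is closed and disjoint from $C_j$. So
\[X^j_O=(Z\cap C_j)\cup(N_{j-1}\cap P_{C_j}),\qquad X^j_I=(Z-Y)\cap C_j\]
define a biset $\X^j\in\cX$. Its wall is contained in $(N_{j-1}\cup Y)\cap P_{C_j}$. By submodularity, monotonicity and \eqref{veccond},
\[\rho(N_j\cup Y)-\rho(N_{j-1}\cup Y)\le\rho(P_{C_j})-\rho(X^j_W)\le d^-(X^j_O)+m(X^j_I).\]
An edge entering $X^j_O$ has its head in $Z\cap C_j$, by \eqref{core}, and a tail in $P_{C_j}-X^j_O$. Since $Z\cap P_{C_j}\subseteq X^j_O$, it enters $Z$. Summing over $j$ proves the claim.
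\end{proof}

Choose a basis $B_v$ of $S_v$ for each $v$. Construct $\cD'$ from $\cD$ by adding, for each $v\in V$, a vertex $v'$ and $m(v)$ parallel arcs $v'v$. Restrict $\M$ to $\bigcup_vB_v$ and move the elements of $B_v$ to $v'$.

We verify \eqref{kir} in $\cD'$. Let $Z'$ be a vertex set of $\cD'$, $Z=Z'\cap V$ and $U=\{v:v'\in Z'\}$. The elements located in $Z'$ have rank $\rho(U)$, and those that can reach $Z'$ have rank at most $\rho(P_Z\cup U)$. By Claim \ref{all} and submodularity, the in-degree of $Z'$ is
\[d^-(Z)+m(Z-U)\ge\rho(P_Z)-\rho(Z\cap U)\ge\rho(P_Z\cup U)-\rho(U).\]
So Theorem \ref{known} gives a complete reachability-based packing in $\cD'$.

For $v\in V$, let $Z=P^\cD_v$ and $Y=\{u\in Z:m(u)>0\}$. In this packing $R_v$ is a basis of $\bigcup_{u\in Y}B_u$. As $d^-(Z)=m(Z-Y)=0$, Claim \ref{all} gives $\rho(Y)\ge\rho(P_v)$. Thus $R_v$ is a basis of $S_{P_v}$. Deleting the new vertices, we obtain an $(\M,P)$-based packing in $\cD$ whose root set $S^1$ satisfies $S^1_v\subseteq B_v$ and $|S^1_v|\le m(v)$ for all $v$.

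Since $m(v)\le|B_v|$, we can choose $S^2$ with $S^1_v\subseteq S^2_v\subseteq B_v$ and $|S^2_v|=m(v)$ for all $v$. For $j=1,2$ and all $v$, the set $S^j_{P^\cD_v}$ contains $R_v$ and hence spans $S_{P_v}$. Therefore a complete reachability-based packing for $\M|S^j$ is the same as an $(\M,P)$-based packing with root set $S^j$. Moreover, the first term on the right of \eqref{kir} equals $\rho(P_Z)$ for both $S^1$ and $S^2$. By Theorem \ref{known}, \eqref{kir} holds for $S^1$. Hence it holds for $S^2$, and Theorem \ref{known} gives the required packing. \qed

\subsection{A linear system}\label{lp}

Fix $\cF$, $P$, $\gamma$ and $f\le g$. We represent the new arcs by one extra symbol $e_0$ with $H_{e_0}=V$. For $e\in E+e_0$ and $v\in H_e$, let
\[T(e,v)=V_e\quad\text{if } e\in E,\qquad T(e_0,v)=P_v.\]
In both cases $v\in T(e,v)\subseteq P_v$. The pair $(e,v)$ \emph{enters} $Z$ if $v\in Z$ and $T(e,v)\not\subseteq Z$. By \eqref{core}, if it enters a petal then $v$ is in the core. We take a variable $x(e,v)$ for each pair and a variable $m(v)$ for each vertex, and write $x^-(Z)$ for the sum of $x$ over the pairs entering $Z$. Let $\kappa(e)=1$ for $e\in E$ and $\kappa(e_0)=\gamma$. Our system is
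\begin{gather}
x\ge0,\qquad f\le m\le g,\qquad \sum_{v\in H_e}x(e,v)\le\kappa(e)\quad(e\in E+e_0),\label{box}\\
\Delta_\X(x,m):=p(\X)-x^-(X_O)-m(X_I)\le0\quad(\X\in\cX).\label{cut}
\end{gather}
Let $Q$ be the polytope defined by \eqref{box} alone. On $Q$, core-intersecting bisets satisfy
\begin{equation}\label{super}
\Delta_\X+\Delta_\Y\le\Delta_{\X\wedge\Y}+\Delta_{\X\vee\Y}.
\end{equation}
Indeed, $\rho(P_{X_O})$ is the same for all four bisets, the functions $\rho$ and $x^-$ are submodular, and $m(X_I)=m(X_O)-m(X_W)$.

\begin{Lemma}\label{uncross}
Let $Q'\subseteq Q$ be a non-empty polytope and $c$ a linear function. For $y\in\mathbb{R}_+^\cX$ put
\[L(y)=\min_{(x,m)\in Q'}\Big(c(x,m)+\sum_{\X\in\cX}y_\X\Delta_\X(x,m)\Big).\]
(a) For every $y\ge0$ there is $y'\ge0$ with laminar support and $L(y')\ge L(y)$.

\noindent(b) If no point of $Q'$ satisfies \eqref{cut}, then there is a laminar multiset $\cL$ such that $\sum_{\X\in\cL}\Delta_\X>0$ everywhere on $Q'$.
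\end{Lemma}

\begin{proof}
(a) The vectors $y'\ge0$ with the same coordinate sum as $y$ and with $L(y')\ge L(y)$ form a compact set. Take one that maximizes $\sum_\X y'_\X(|X_O|+|X_W|)^2$. Suppose that its support contains incomparable core-intersecting $\X$ and $\Y$. Decrease $y'$ by a small $\varepsilon>0$ on $\X$ and $\Y$, and increase it by $\varepsilon$ on $\X\wedge\Y$ and $\X\vee\Y$. By \eqref{super}, $L$ does not decrease. The maximized sum increases, a contradiction.

(b) Take $c=0$. Farkas' lemma gives $y\ge0$ with $L(y)>0$. By (a) we may take its support laminar. By continuity we may take $y$ rational, and then integral after scaling. Let $\cL$ contain $y_\X$ copies of each $\X$.
\end{proof}

\begin{Lemma}\label{network}
If $\cL\subseteq\cX$ is laminar, then the system consisting of \eqref{box} and of \eqref{cut} for $\X\in\cL$ has a totally unimodular matrix.
\end{Lemma}

\begin{proof}
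We may ignore the signs of the rows and the bounds on single variables. We construct a tree as in Theorem \ref{tu}. Take a node $t_C$ for each atom $C$ and a node $n_\X$ for each $\X\in\cL$. The members strictly above $\X$ form a chain, since their cores contain $X_K$. The row of $\X$ is represented by an arc from $n_\X$ to the node of the least member of this chain. If the chain is empty, the arc goes to $t_C$, where $C$ is the atom of $\X$. So far we have one tree for each atom.

Let $v\in C$. The members with $v\in X_K$ form a chain $\cL_v$, whose arcs form a directed path ending at $t_C$. Walls and outer sets grow along this chain. Hence the members with $v\in X_I$ form an initial segment of $\cL_v$, and the column of $m(v)$ is a directed path. Likewise, the members whose outer set is entered by $(e,v)$ form an initial segment of $\cL_v$. The rest of $\cL_v$ consists of all members with atom $C$ and $T(e,v)\subseteq X_O$, and this set is the same for all $v\in H_e\cap C$. So the paths of the pairs $(e,v)$, $v\in H_e\cap C$, all end at one node $n(e,C)$. Here an empty segment is regarded as the trivial path at that node.

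For $e\in E$ only one atom meets $H_e$. For $e_0$, identify the nodes $n(e_0,C)$ of all the atoms; this turns the forest into an oriented tree. Now, for each $e\in E+e_0$, all paths of $e$ end at the same node. Attach an arc from this node to a new leaf, to represent the row $\sum_vx(e,v)\le\kappa(e)$. Every column is then a directed path.
\end{proof}

\begin{Lemma}\label{integral}
Suppose that \eqref{box}--\eqref{cut} is feasible. Then it is TDI and defines an integral polytope. Moreover, if $\mu$ is the minimum of an integral linear function $c$ over this polytope, then there is a laminar multiset $\cL$ with $\mu=\min_Q\big(c+\sum_{\X\in\cL}\Delta_\X\big)$.
\end{Lemma}

\begin{proof}
Take $Q'=Q$ in Lemma \ref{uncross}. By linear programming duality $\mu=\max_{y\ge0}L(y)$, and the maximum is attained by a vector with laminar support $\cL_0$. So the minimum of $c$ is still $\mu$ if we keep \eqref{cut} only for $\X\in\cL_0$. By Lemma \ref{network} and Theorem \ref{tu}, this smaller program has an integral optimal dual solution. Extended by zeros, it is an optimal dual solution of the whole program. Thus the system is TDI, and Theorem \ref{tdi} applies. The multipliers $y$ of \eqref{cut} in this solution are integral, are supported in $\cL_0$, and satisfy $L(y)=\mu$. They define $\cL$.
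\end{proof}

It remains to cut a laminar multiset $\cL$ into layers. Order the copies of each biset arbitrarily, so that $\preceq$ becomes a partial order on $\cL$. The \emph{depth} of a member $\X$ is the number of members $\Y\succeq\X$. The members of a given depth form a layer. A member of depth $j$ lies below exactly one member of each smaller depth.

\begin{Lemma}\label{layers}
Every laminar multiset $\cL$ can be partitioned into layers $\cP_1,\dots,\cP_h$ so that, for some $x$ with $(x,g)\in Q$,
\[\sum_{\X\in\cL}\Delta_\X(x,g)\le-\sum_{j=1}^h\sigma_\gamma(\cP_j).\]
\end{Lemma}

\begin{proof}
Let each full member $\X$ be a layer by itself. No edge or pair enters its outer set, so $\Delta_\X(x,g)=-\sigma_\gamma(\{\X\})$ for all $x$. We may therefore assume that no member is full. Let $\cP_j$ consist of the members of depth $j$, for $j=1,\dots,h$, where $h$ is the largest depth. Say that a pair enters a layer if it enters one of its outer sets.

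Let $e\in E+e_0$ be such that some pair of $e$ enters some layer. Choose $(e,v)$ entering $X_O$, with $\X\in\cL$ of the largest possible depth. Suppose that a pair $(e,w)$ enters $Y_O$, where $\Y\in\cP_j$. We claim that $(e,v)$ also enters $\cP_j$. Let $\X'\in\cP_j$ be the member with $\X'\succeq\X$, so that $v\in X'_K$. If $(e,v)$ does not enter $X'_O$, then $T(e,v)\subseteq X'_O$. For $e=e_0$ this makes $\X'$ full, which is excluded. For $e\in E$, the vertex $w$ lies in $V_e\subseteq X'_O$ and in the atom of $v$, so $w\in X'_K\cap Y_K$. Then $\Y=\X'$, which contradicts $V_e\not\subseteq Y_O$. This proves the claim.

Put $x(e,v)=\kappa(e)$ for the chosen pairs and $x=0$ elsewhere. Each layer is entered by a pair of $e_0$, since its members are not full. By the claim, $\sum_{\X\in\cP_j}x^-(X_O)\ge e_E(\cP_j)+\gamma$ for every $j$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{aug}}

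It suffices to prove Theorem \ref{aug}. For the \textbf{necessity}, let $m$ be the root vector of a suitable packing and $D$ the digraph formed by its arcs. Then $P$ is a reachability system of $D$. By Theorem \ref{vec} we have $f(v)\le m(v)\le\min\{g(v),\rho(v)\}$, which gives \eqref{c1} and \eqref{c2}.

Let $\cP$ be a layer. By \eqref{core}, an arc of $D$ enters at most one outer set of $\cP$, and never a full one. If it is a trimming of $e\in E$, then $e$ enters that set too. Summing \eqref{veccond} for $D$ over $\cP$, we get
\[\sigma_\gamma(\cP)\ge(g-m)(I(\cP))\ge0.\]
This gives \eqref{c3}. It also gives \eqref{c4}, since
\[\sum_j\sigma_\gamma(\cP_j)\ge(g-m)(I)=g(I)+m(V-I)-m(V)\ge g(I)+f(V-I)-\ell'.\]

For the \textbf{sufficiency}, assume \eqref{c1}--\eqref{c3} and the restricted form of \eqref{c4}. By \eqref{c1}, $Q\ne\emptyset$. The system \eqref{box}--\eqref{cut} is feasible, for otherwise Lemmas \ref{uncross}(b) and \ref{layers} would give layers with $\sum_j\sigma_\gamma(\cP_j)<0$, contrary to \eqref{c3}.

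Let $\mu$ be the minimum of $m(V)$ subject to \eqref{box}--\eqref{cut}. Take $\cL$ from Lemma \ref{integral}, and take $\cP_1,\dots,\cP_h$ and $x$ from Lemma \ref{layers}. Let $I=\bigcup_jI(\cP_j)$, and let $m_0$ equal $g$ on $I$ and $f$ on $V-I$. Then $(x,m_0)\in Q$ and $\Delta_\X(x,m_0)=\Delta_\X(x,g)$ for all $\X\in\cL$. Hence
\[\mu\le g(I)+f(V-I)-\sum_{j=1}^h\sigma_\gamma(\cP_j).\]
Keep at most $|V|$ layers whose inner sets still cover $I$. By \eqref{c3}, dropping the others does not decrease the right-hand side. So \eqref{c4} yields $\mu\le\ell'$.

By Lemma \ref{integral} the minimum is attained at an integral point $(x,m)$. Form a dypergraph $\cD$ with $x(e,v)$ copies of the dyperedge $(T(e,v)-v,v)$ for each pair with $T(e,v)\neq\{v\}$. Then $P$ is a reachability system of $\cD$, the in-degree function of $\cD$ is $x^-$, and $m$ satisfies \eqref{veccond}.

The vector $m_1(v)=\min\{m(v),\rho(v)\}$ also satisfies \eqref{veccond}. Indeed, let $\X\in\cX$ and $U=\{v\in X_I:m(v)>\rho(v)\}$. Applying \eqref{veccond} to $m$ and $(X_O,X_I-U)$ gives
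\[d^-(X_O)+m_1(X_I-U)\ge\rho(P_{X_O})-\rho(X_W\cup U)\ge p(\X)-m_1(U).\]
We have $m_1\ge f$ by \eqref{c1}, and $m_1(V)\le\ell'$. By \eqref{c2} we can raise $m_1$ to an integral vector $m_2$ with $m_2(v)\le\min\{g(v),\rho(v)\}$ for all $v$ and $\ell\le m_2(V)\le\ell'$. Theorem \ref{vec} gives an $(\M,P)$-based packing in $\cD$ with root vector $m_2$. Its arcs are trimmings of distinct edges of $\cF$, together with at most $\gamma$ admissible arcs that come from $e_0$. \qed

\subsection{Proof of Theorem \ref{dec}}

(a) An $(\M,P)$-based packing is a decomposition exactly when its root vector is $m$. So we apply Theorem \ref{vec}. The inequality $m(v)\le\rho(v)$ is \eqref{veccond} for the biset $(\{v\},\emptyset)$.

\medskip
(b) Use Subsection \ref{lp} with $f=0$, $g=k$ and $\gamma=0$. Write $\eta(v)=\sum_ex(e,v)$. Let $Q'$ be the set of points of $Q$ with $\sum_vx(e,v)=1$ for all $e\in E$ and $m=k-\eta$. By (a), $\cF$ has a decomposition if and only if some integral point of $Q'$ satisfies \eqref{cut}. On $Q'$ we have $x^-(X_O)=\eta(X_K)-i(\X)$, and therefore
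\begin{equation}\label{delta}
\Delta_\X=p(\X)+i(\X)-k(X_I)-\eta(X_K-X_I).
\end{equation}
Also $\eta(V)=|E|$, $\eta\le k$, and $\eta(U)\le b(U)$ for all $U$. The necessity of \eqref{d1} and \eqref{d2} follows.

Now assume \eqref{d1} and \eqref{d2}. We use standard facts on polymatroids \cite{Fr}. The vectors $\eta$ given by the vectors $x$ in \eqref{box} form the polymatroid of $b$. Those with $\eta\le k$ form the polymatroid of
\[b'(W)=\min_{U\subseteq W}\big(b(U)+k(W-U)\big).\]
By \eqref{d1}, $b'(V)=|E|$. Hence the bases of the latter polymatroid are exactly the vectors $\eta$ that come from $Q'$, and in particular $Q'\ne\emptyset$.

The equation $m(v)=k(v)-\eta(v)$ says that \eqref{cut} is tight for $(\{v\},\{v\})$. So the points of $Q'$ satisfying \eqref{cut} form a face of the polytope of Lemma \ref{integral}, and it suffices to show that there is such a point.

Suppose not, and take $\cL$ from Lemma \ref{uncross}(b). Let $\cP_j$ be the set of its members of depth $j$, and let $W_j=W(\cP_j)$. Since cores and walls grow along $\preceq$, we have $W_1\supseteq W_2\supseteq\cdots$. The greedy algorithm gives a base $\eta$ with $\eta(W_j)=b'(W_j)$ for all $j$. By \eqref{delta}, there are $j$ and $U\subseteq W_j$ such that
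\[\sum_{\X\in\cP_j}\big(p(\X)+i(\X)-k(X_I)\big)>b(U)+k(W_j-U).\]
In the members of $\cP_j$, move the vertices of $W_j-U$ from the cores' wall parts $X_K-X_I$ into the inner sets. No demand decreases, and $\sum k(X_I)$ grows by $k(W_j-U)$. The resulting layer $\cP$ has $W(\cP)=U$ and violates \eqref{d2}. \qed

\subsection{Proof of Theorem \ref{sharp}}

The following construction will also be used in Section \ref{alg}. Let $\M$ be a loopless matroid of rank $k$ with at most one element at each vertex. Take a rooted tree on $V$ with top vertex $t$, and let $T_v$ consist of $v$ and its descendants. Let $q:V\to\ZZ$ satisfy $q(t)=k$ and $q(v)<k$ for $v\ne t$. The \emph{tree digraph} has, for each $v\neq t$, $k$ arcs from $v$ to its parent and $k-q(v)$ arcs from the parent to $v$. It is strongly connected, so its natural system is the trivial one.

\begin{Lemma}\label{tree}
A set $S^*\subseteq S$ is the root set of an $\M$-based packing in the tree digraph if and only if $r_\M(S^*_{T_v})\ge q(v)$ for all $v\in V$.
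\end{Lemma}

\begin{proof}
By Theorem \ref{known}, $S^*$ is such a root set if and only if
\begin{equation}\label{based}
d^-(Z)+r_\M(S^*_Z)\ge k\qquad\text{for every non-empty }Z\subseteq V.
\end{equation}
For $Z=T_v$ this is the stated inequality. Conversely, let $Z\neq\emptyset$ have $d^-(Z)<k$. Then $Z$ contains the children of each of its vertices. A highest vertex $v$ of $Z$ satisfies $T_v\subseteq Z$ and $d^-(Z)\ge k-q(v)$, so \eqref{based} holds.
\end{proof}

To prove Theorem \ref{sharp}, take vertices $u_1,\dots,u_{h+1}=t$ and $z_1,\dots,z_h$, where $u_j$ and $z_j$ are the children of $u_{j+1}$. Put an element of colour $j$ at $u_j$ and one at $z_j$. A set is independent if its colours are distinct, so $k=h+1$. Let $q(u_j)=j$ and $q(z_j)=1$, and let $D$ be the tree digraph. By Lemma \ref{tree}, $S$ is a root set. It is the only one, since the inequality for $v$ forces the element at $v$.

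Let $f=0$, $g=1$, $\ell=0$ and $\ell'=2h$. There is no solution. Conditions \eqref{c1} and \eqref{c2} are trivial, and \eqref{c3} holds because there is a solution for $\ell'=2h+1$.

Add the arc $a=u_{h+1}u_1$, and let $S^*$ consist of the $h+1$ elements at $z_1,\dots,z_h,u_{h+1}$. Let $Z$ contain the children of each of its vertices. Then $r_\M(S^*_Z)\ge r_\M(S_Z)-1$, and the rank drops only if $u_1\in Z$ and $u_{h+1}\notin Z$, in which case $a$ enters $Z$. So $S^*$ satisfies \eqref{based} in $D+a$. Hence \eqref{c4} holds in $D+a$ with $h+1$ in place of $\ell'$. Deleting $a$ lowers each slack by at most one. Thus any sequence of at most $h-1$ layers has total slack in $D$ at least $g(I)-(h+1)-(h-1)=g(I)-\ell'$. \qed

\section{Algorithmic aspects}\label{alg}

The matroid is given by a rank oracle unless stated otherwise.

\begin{thm}
In polynomial time one can find the arcs and the packing of Theorem \ref{aug}, or decide that they do not exist.
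\end{thm}

\begin{proof}
We may assume that $g(v)\le\rho(v)$ for all $v$ and that $\gamma\le k(V)$. Check \eqref{c1} and \eqref{c2}. Then minimize $m(V)$ subject to \eqref{box}--\eqref{cut} by the ellipsoid method \cite{GLS}, as follows.

To separate \eqref{cut} on $Q$, fix a vertex $u$ with atom $C$. Regard the pairs $(X_O,X_W)$ with $u\in X_K$ as subsets of two copies of $P_C$. They form a lattice family, described by $u\in X_O$, by $X_W\subseteq X_O$, and by $P_w\subseteq X_W$ for $w\in X_O-C$. By \eqref{super}, $-\Delta_\X$ is submodular on this family, so it can be minimized in polynomial time \cite{GLS}.

If the system is infeasible or the minimum exceeds $\ell'$, there is no solution, by the proof of Theorem \ref{aug}. Otherwise we obtain an optimal vertex, which is integral by Lemma \ref{integral}. The rest of that proof needs only two packings as in Theorem \ref{known}, and these can be found in polynomial time \cite{HS}.
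\end{proof}

We now show that one more bound on the roots, or a cost function, is too much. The idea of hiding a solution in a paving matroid among the sets with a given sum is due to Doron-Arad, Kulik and Shachnai \cite{DKS}.

\begin{thm}\label{oracle}
Every deterministic algorithm for either of the following problems needs $2^{\Omega(\sqrt{|V|})}$ rank queries in the worst case, even for strongly connected digraphs with $|S|\le|V|$.

(a) Decide whether there is an $\M$-based $(0,\ell')$-limited packing with at most $\tau$ roots in a given set $U\subseteq V$.

(b) Given arc costs in $\{0,1\}$, decide whether there is an $\M$-based $(\ell,\ell)$-limited packing of at most a given cost.
\end{thm}

\begin{proof}
Let $n\ge4$ be even, and let $\M_0$ be a loopless matroid of rank $n/2$ on $[n]=\{1,\dots,n\}$. A \emph{cell} is a pair $\alpha=(i,j)$ with $1\le j\le i\le n$; it lies in \emph{row} $i$. There are $N=n(n+1)/2$ cells. We construct a tree digraph with top $t$ and the following four vertices for each cell $\alpha$.
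\begin{center}
\begin{tabular}{l|cccc}
vertex & $y_\alpha$ & $u_\alpha$ & $z_\alpha$ & $w_\alpha$\\ \hline
parent & $t$ & $y_\alpha$ & $y_\alpha$ & $u_\alpha$\\
value of $q$ & 2 & 1 & 1 & 0\\
element & $c_\alpha$ & $b_\alpha$ & $b'_\alpha$ & $a_\alpha$
\end{tabular}
\end{center}
The matroid $\M$ is the direct sum of one parallel class containing all $b_\alpha$ and $b'_\alpha$, the parallel pairs $\{a_{i,j},c_{i,j+1}\}$ for $1\le j<i$, a copy of $\M_0$ on the elements $a_{i,i}$, and the uniform matroid of rank $n/2$ on the elements $c_{i,1}$. Let $U$ be the set of the vertices $w_\alpha$, and let $\ell'=3N-\tau$. We claim that (a) has a solution if and only if $\M_0$ has a basis whose elements sum to $\tau$.

By Lemma \ref{tree}, $S^*$ is a root set if and only if it spans $\M$ and, for each $\alpha$, it contains $b'_\alpha$ and either $a_\alpha$ or both $b_\alpha$ and $c_\alpha$. So each cell contributes at least $3$ to $|S^*|+|S^*_U|$. Equality holds only if $S^*$ meets the cell in $\{a_\alpha,b'_\alpha\}$ (type A) or in $\{b_\alpha,b'_\alpha,c_\alpha\}$ (type B). Hence the two bounds in (a) hold exactly when every cell has one of these types and $\tau$ cells have type A.

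For such a set, the parallel pairs are spanned exactly when the cells of type A form an initial segment of each row. In that case $a_{i,i}\in S^*$ means that all of row $i$ has type A, and $c_{i,1}\in S^*$ means that all of it has type B. The last two summands of $\M$ both have rank $n/2$. So they are spanned exactly when each row has a single type and the rows of type A form a basis of $\M_0$. As row $i$ has $i$ cells, the claim follows.

Choose $\tau$ so that the family $\cH$ of $(n/2)$-subsets of $[n]$ with sum $\tau$ has at least $\binom{n}{n/2}/n^2$ members. No two members differ by a single exchange. Hence, for any $\cH'\subseteq\cH$, the function that equals $n/2-1$ on $\cH'$ and $\min\{|Y|,n/2\}$ on all other sets $Y$ is the rank function of a sparse paving matroid $\M_0$. The answer to (a) is no for $\cH'=\cH$, and yes for $\cH'=\cH-\{Y\}$ with $Y\in\cH$. A query to $\M$ distinguishes these two instances only if its trace on the copy of $\M_0$ is $Y$. So on the first instance at least $|\cH|=2^{\Omega(n)}$ queries are needed, while $|V|=4N+1=O(n^2)$.

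For (b), note that every solution above has exactly $\ell=3N-\tau$ arborescences. Give cost $0$ to the arcs with head in $U$ and cost $1$ to the others. An $\M$-based packing with $\ell$ arborescences and root vector $m$ has cost $k|V-U|-\ell+m(U)$. Thus bounding the cost is the same as bounding $m(U)$.
\end{proof}

Finally, the second matroid of \cite{HoS1} cannot be added to Theorem \ref{main}, and admissibility cannot be dropped from Theorem \ref{aug}.

\begin{thm}\label{np}
The following problems are NP-complete, even for digraphs and explicitly given partition matroids.

(a) Decide whether there is an $\M$-based packing whose root set is independent in a second matroid.

(b) Decide whether one can add at most $\gamma$ arbitrary arcs so that the new digraph has a $(0,g)$-bounded packing that is $\M$-reachability-based for its own natural system.
\end{thm}

\begin{proof}
Both problems are clearly in NP. In both reductions the elements of $S$ are coloured, and a set is independent in $\M$ if its colours are distinct.

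(a) Take an instance of three-dimensional matching \cite{Ka}, that is, a set of triples in $[n]^3$. We may assume that $n\ge2$ and that every value occurs in the second coordinate. In a tree digraph, let $t$ have children $y_1,\dots,y_n$ with $q(y_i)=1$. For each triple $(i,j,l)$, give $y_i$ a child with $q=0$ that carries an element of colour $j$. The second matroid allows at most one element for each value of $l$. By Lemma \ref{tree}, the root sets correspond to the sets of triples that cover all values of $i$ and all values of $j$. So a root set independent in the second matroid is a perfect matching.

(b) Take an instance of set cover \cite{Ka}, asking whether at most $\tau$ of the sets $A_1,\dots,A_s$ cover $[n]$. The digraph has vertices $v,u_1,\dots,u_s$ and no arcs. The vertex $v$ carries one element of each colour in $[n]$. The vertex $u_i$ carries one element of each colour in $A_i$ and one element of a colour of its own. Let $g(v)=0$, $g(u_i)=n+1$ and $\gamma=n+\tau$.

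Given a solution, let $J$ be the set of indices $i$ such that $u_i$ reaches $v$. Then $R_v$ has $n+|J|$ elements, all located at vertices $u_i$ with $i\in J$. So the sets $A_i$, $i\in J$, cover $[n]$. Each of these $n+|J|$ arborescences enters $v$ along a new arc, so $|J|\le\tau$. Conversely, let $J$ index a cover with $|J|\le\tau$. For each of the $n+|J|$ colours present at the vertices $u_i$, $i\in J$, add one arc to $v$ from such a vertex carrying that colour. Use all elements located at $u_1,\dots,u_s$ as roots, and let each new arc carry the root for which it was added. This is a solution.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKK} K. B\'erczi, T. Kir\'aly, Y. Kobayashi, \textit{Covering intersecting bi-set families under matroid constraints}, SIAM J. Discrete Math. 30(3) (2016) 1758--1774.
\bibitem{DKS} I. Doron-Arad, A. Kulik, H. Shachnai, \textit{Lower bounds for matroid optimization problems with a linear constraint}, arXiv:2307.07773.
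\bibitem{DNS} O. Durand de Gevigney, V.-H. Nguyen, Z. Szigeti, \textit{Matroid-based packing of arborescences}, SIAM J. Discrete Math. 27(1) (2013) 567--574.
\bibitem{Ed} J. Edmonds, \textit{Edge-disjoint branchings}, in: Combinatorial Algorithms, Academic Press (1973) 91--96.
\bibitem{EG} J. Edmonds, R. Giles, \textit{A min-max relation for submodular functions on graphs}, Ann. Discrete Math. 1 (1977) 185--204.
\bibitem{FKLST} Q. Fortier, Cs. Kir\'aly, M. L\'eonard, Z. Szigeti, A. Talon, \textit{Old and new results on packing arborescences in directed hypergraphs}, Discrete Appl. Math. 242 (2018) 26--33.
\bibitem{Fr} A. Frank, Connections in Combinatorial Optimization, Oxford University Press, 2011.
\bibitem{Gao} H. Gao, \textit{Covering a supermodular-like function in a mixed hypergraph}, arXiv:2402.05458.
\bibitem{GY} H. Gao, D. Yang, \textit{Packing of maximal independent mixed arborescences}, Discrete Appl. Math. 289 (2021) 313--319.
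\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, A. Schrijver, Geometric Algorithms and Combinatorial Optimization, Springer, 1988.
\bibitem{HoS1} P. Hoppenot, Z. Szigeti, \textit{On arborescence packing augmentation in hypergraphs}, arXiv:2412.03357.
\bibitem{HoS2} P. Hoppenot, Z. Szigeti, \textit{Augmenting a hypergraph to have a matroid-based $(f,g)$-bounded $(\alpha,\beta)$-limited packing of rooted hypertrees}, arXiv:2412.03363.
\bibitem{HPS} F. H\"orsch, B. Peyrille, Z. Szigeti, \textit{Matroid-reachability-based decomposition into arborescences}, arXiv:2405.03270.
\bibitem{HS} F. H\"orsch, Z. Szigeti, \textit{Reachability in arborescence packings}, Discrete Appl. Math. 320 (2022) 170--183.
\bibitem{KKT} N. Kamiyama, N. Katoh, A. Takizawa, \textit{Arc-disjoint in-trees in directed graphs}, Combinatorica 29 (2009) 197--214.
\bibitem{Ka} R. M. Karp, \textit{Reducibility among combinatorial problems}, in: Complexity of Computer Computations, Plenum (1972) 85--103.
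\bibitem{KT} N. Katoh, S. Tanigawa, \textit{Rooted-tree decompositions with matroid constraints and the infinitesimal rigidity of frameworks with boundaries}, SIAM J. Discrete Math. 27(1) (2013) 155--185.
\bibitem{Ki} Cs. Kir\'aly, \textit{On maximal independent arborescence packing}, SIAM J. Discrete Math. 30(4) (2016) 2107--2114.
\bibitem{KST} Cs. Kir\'aly, Z. Szigeti, S. Tanigawa, \textit{Packing of arborescences with matroid constraints via matroid intersection}, Math. Program. 181 (2020) 85--117.
\bibitem{Sch} A. Schrijver, Theory of Linear and Integer Programming, Wiley, 1998.
\bibitem{Sz} Z. Szigeti, \textit{Packing mixed hyperarborescences}, Discrete Optim. 50 (2023) 100811.
\end{thebibliography}
\end{document}
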